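\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Irrationality of the $q$-harmonic series at rational bases \\
 using multipoint Pad\'e determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chowla conjectured in 1947 that $\zeta_q(1)=\sum_{k\geq1}1/(p^k-1)$, with
$q=1/p$, is irrational for every rational number $p$ with $|p|>1$. We use the
determinant of a multipoint Pad\'e problem to prove this for all $p=a/b$ with
$\log b/\log|a|<\frac{47}{60}-\frac{21}{10\pi^2}\approx0.5706$, and we bound the
measure of irrationality. The range obtained by Bundschuh and V\"a\"an\"anen
(Compositio Math.\ \textbf{91} (1994), 175--199) ends at $0.3987$, and its best
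refinement known to us ends at $0.4057$. The new range contains $5/2$, $7/3$ and
$8/3$. For $\log b/\log|a|<0.6448$, which includes $p=3/2$, we prove that at
least one of $\zeta_q(1)$ and $\zeta_{q^2}(1)$ is irrational. The full conjecture
remains open.
\end{abstract}

Key words: $q$-harmonic series, Chowla's conjecture, multipoint Pad\'e
approximation, irrationality, measure of irrationality

\section{Introduction}

The $q$-harmonic series is
\[
\zeta_q(1)=\sum_{k=1}^\infty\frac{q^k}{1-q^k}=\sum_{k=1}^\infty\frac1{p^k-1},
\qquad p=\frac1q,\quad 0<|q|<1 .
\]
Chowla \cite{chowla} conjectured that it is irrational whenever $q$ is rational.
For $p>1$ this is Problem 1049 in the list of Erd\H{o}s problems \cite{bloom}.
Throughout the paper we write
\[
p=\frac ab,\qquad \gcd(a,b)=1,\qquad |a|>b\geq1,\qquad \eta=\frac{\log b}{\log|a|},
\]
so that the conjecture concerns the range $0\leq\eta<1$.

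Erd\H{o}s \cite{erdos} settled the case of integers $p\geq2$ in 1948. Borwein
\cite{borwein} treated integer bases by Pad\'e approximation in 1991, and Van
Assche \cite{wva} later expressed such approximants by little $q$-Legendre
polynomials. For non-integer bases, Bundschuh and V\"a\"an\"anen \cite{buva}
proved the conjecture in 1994 when $\eta<1/2-1/\pi^2\approx0.3987$. The linear
forms of Zudilin \cite{zudheine} raise this threshold to about $0.4057$; as far as
we recall, this was pointed out in an unrefereed note by W.~Cook in 2026. Zudilin
\cite{zudlog} also remarks that his theorem on the generalized $q$-logarithm
extends to sufficiently small $\eta$, without computing a threshold. We know of no
result that reaches $p=5/2$, where $\eta\approx0.4307$.

Recall that the \textit{irrationality measure} $\mu(x)$ of an irrational number $x$
is the infimum of all $\rho$ for which $|x-u/v|\leq v^{-\rho}$ has only finitely
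many solutions in integers $u$ and $v\geq1$. Our main result is the following.

\begin{theorem}\label{theo1}
Suppose that
\[
\eta<\theta_1=\frac{47}{60}-\frac{21}{10\pi^2}=0.57055\ldots
\]
Then $\zeta_q(1)$ is irrational, and
\[
\mu\left(\zeta_q(1)\right)\leq\frac{3(1-\eta)}{\theta_1-\eta}.
\]
\end{theorem}

This proves Chowla's conjecture for $b=2$ and $|a|\geq5$, for $b=3$ and $|a|\geq7$,
and for $b=4$ and $|a|\geq13$. The threshold $0.4057$ requires $|a|\geq7$,
$|a|\geq16$ and $|a|\geq31$, respectively. For example,
$\sum_{k\geq1}2^k/(5^k-2^k)$ is irrational, with measure less than $12.22$.

The only half-integers that Theorem \ref{theo1} leaves out are $p=\pm3/2$, where
$\eta\approx0.6309$. We cannot decide these two cases, but the same construction
gives a partial answer.

\begin{theorem}\label{theo2}
Suppose that
\[
\eta<\theta_2=\frac67-\frac{679}{324\pi^2}=0.64480\ldots
\]
Then at least one of $\zeta_q(1)$ and $\zeta_{q^2}(1)$ is irrational. In
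particular, the conjecture holds for at least one of the bases $3/2$ and $9/4$.
\end{theorem}

The proof shares some features with the method that Smet and Van Assche \cite{sva} used for
$\zeta_q(2)$ at integer bases. They evaluate a Hermite-Pad\'e problem for the
little $q$-Legendre measure at the moving point $p^n$ and write the error as a
positive $q$-integral. They clear denominators with cyclotomic polynomials, and
they find a hidden power of $p$ by means of a $q$-Mellin transform and partial
fractions. Like them, we evaluate at powers of $p$ and keep track of cyclotomic
factors and a power of $p$, but for a determinant which involves all the points
$p,p^2,\ldots,p^n$ at once.

The use of determinants is not new. Hankel determinants were applied to
$q$-series by B\'ezivin \cite{bezivin}, and by Krattenthaler, Rochev,
V\"a\"an\"anen and Zudilin \cite{krvz}, who extracted both powers of the base and
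cyclotomic factors from them. Zudilin \cite{zudlog,zuddet} formed such determinants
from Pad\'e remainders. Our determinant is closest to the one in Fauzan's proof of
the irrationality of $\zeta(5)$ \cite{fauzan}; see also Lai \cite{lai}. From that
method we take the idea of using a weight with many poles and grouping the poles in
residue classes. The main new ingredient here is Lemma \ref{integer}. It controls
the degree in $p$ of an integer polynomial, and this degree is what decides the
question at a non-integer base.

We shall use two elementary criteria.

\begin{lemma}\label{irr}
Let $x\in\mathbb{R}^t$. Suppose that there are polynomials $R_n$ in $t$ variables,
with integer coefficients and total degree $\mathcal{O}(n)$, and a constant $c>0$
such that
\[
0<|R_n(x)|\leq\exp\left(-(c+o(1))n^3\right).
\]
Then $x\notin\mathbb{Q}^t$.
\end{lemma}

\begin{proof}
If the coordinates of $x$ had a common denominator $v$, then
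$|R_n(x)|\geq v^{-\mathcal{O}(n)}$.
\end{proof}

\begin{lemma}\label{irrmeasure}
In Lemma \ref{irr}, let $t=1$ and $\deg R_n\leq n$. Let $\lambda>0$, and suppose
that for every $\delta>0$ and all sufficiently large $n$,
\[
0<|R_n(y)|\leq2|R_n(x)|\qquad\text{whenever }\ |y-x|\leq\exp\left(-(\lambda+\delta)n^2\right).
\]
Then $\mu(x)\leq\lambda/c$.
\end{lemma}

\begin{proof}
Fix $0<\delta<c$. Given $u/v$ with $v$ large, let $n$ be the least integer with
$(c-\delta)n^2\geq\log v$. Then $2v^n|R_n(x)|<1$. Since $v^nR_n(u/v)$ is an integer,
we cannot have $0<|R_n(u/v)|\leq2|R_n(x)|$. Therefore
\[
\left|x-\frac uv\right|>\exp\left(-(\lambda+\delta)n^2\right)
 =v^{-(\lambda+\delta)/(c-\delta)+o(1)} .
\]
Now let $\delta$ tend to $0$.
\end{proof}

\begin{remark}
\rm All powers of $p$ have the same $\eta$. The pairs $\{k,2k\}$, with $k$ an odd
multiple of a power of $4$, are disjoint, and $x/3+o(x)$ of them lie in $[1,x]$. So
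by Theorem \ref{theo2} the conjecture holds at $p=(3/2)^k$ for a set of exponents
$k$ of lower density at least $1/3$.
\end{remark}

\section{Some $q$-calculus and determinants}

We write $x_+=\max(x,0)$ and collect the tools that are needed later.
\begin{itemize}
\item Put $\kappa=\prod_{h\geq1}(1-|q|^h)$. For any finite set $H$ of positive
integers and any choice of signs,
\begin{equation}\label{kappa}
\kappa\leq\prod_{h\in H}|1\pm q^h|\leq\kappa^{-1}.
\end{equation}
\item The $q$-integral is normalized as in \cite{sva}:
\[
\int_0^1g(x)\,d_qx=\sum_{m=0}^\infty q^mg(q^m).
\]
We use this formula also for $q<0$. The measure $x\,d_qx$ has the positive masses
$q^{2m}$ in both cases. The $q$-Mellin transform of $g$ is
$\int_0^1g(x)x^s\,d_qx$.
\item Let $\Delta(x)=\prod_{r<r'}(x_{r'}-x_r)$ for $x=(x_1,\ldots,x_s)$. For
nonnegative integers $k_1,\ldots,k_s$, the alternating polynomial
$\det(x_r^{k_i})$ is divisible by $\Delta(x)$ in $\mathbb{Z}[x]$. Cauchy's
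determinant is
\begin{equation}\label{cauchy}
\det\left(\frac1{1-x_ry_{r'}}\right)=\frac{\Delta(x)\Delta(y)}{\prod_{r,r'}(1-x_ry_{r'})}.
\end{equation}
\item The cyclotomic polynomial $\Phi_\ell$ has degree $\varphi(\ell)$. By
M\"obius inversion, $\Phi_\ell(p)/p^{\varphi(\ell)}$ is a product of distinct
factors $1-q^d$ with exponents $\pm1$. Hence
\begin{equation}\label{cyclo}
\kappa\leq|\Phi_\ell(p)|\,|p|^{-\varphi(\ell)}\leq\kappa^{-1}.
\end{equation}
\end{itemize}

\begin{lemma}\label{totient}
For fixed $\alpha,\beta>0$ and $n\to\infty$,
\[
\frac1{n^3}\sum_{\ell\ \mathrm{odd}}\varphi(\ell)(\alpha n-\beta\ell)_+\to\frac{2\alpha^3}{3\pi^2\beta^2},
\qquad
\frac1{n^3}\sum_{\ell\ \mathrm{even}}\varphi(\ell)(\alpha n-\beta\ell)_+\to\frac{\alpha^3}{3\pi^2\beta^2},
\]
where $\ell\geq1$. For every $n$, both left-hand sides are at most $\alpha^3/\beta^2$.
\end{lemma}

\begin{proof}
We have $S(x)=\sum_{\ell\leq x}\varphi(\ell)\sim3x^2/\pi^2$
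\cite[Theorem 330]{hardy}. The contribution $S_0(x)$ of the even $\ell$ satisfies
$S_0(x)=S(x/2)+S_0(x/2)$, so that $S_0(x)\sim x^2/\pi^2$. The limits follow by
partial summation. For the uniform bound, note that there are at most
$\alpha n/\beta$ nonzero terms, each at most $\alpha^2n^2/\beta$.
\end{proof}

\section{Approximations to $\zeta_q(1)$}
\subsection{The multipoint Pad\'e problem}

We prove both theorems together. For Theorem \ref{theo1} take $t=1$ and $E=\{1\}$.
For Theorem \ref{theo2} take $t=2$ and $E=\{1,-1\}$. Put
\[
\xi_\varepsilon=\sum_{m=1}^\infty\frac{\varepsilon}{p^m-\varepsilon},
\qquad \xi=(\xi_\varepsilon)_{\varepsilon\in E}.
\]
Since $1/(p^m-1)-1/(p^m+1)=2/(p^{2m}-1)$, we have
\begin{equation}\label{xi}
\xi_1=\zeta_q(1),\qquad \xi_{-1}=2\zeta_{q^2}(1)-\zeta_q(1).
\end{equation}
So in both cases we have to show that $\xi\notin\mathbb{Q}^t$.

The Markov function of the little $q$-Legendre measure is
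\[
f(z)=\int_0^1\frac{d_qx}{z-x}.
\]
For $n\geq1$ let $N=tn$, and consider the $N$ points
\[
Z=\{\varepsilon p^j:\ \varepsilon\in E,\ 1\leq j\leq n\}.
\]
We call $j$ the \textit{level} of $\varepsilon p^j$. We order the points as
$z_1,\ldots,z_N$ in such a way that $z_r$ has level $\lceil r/t\rceil$. At these
points
\begin{equation}\label{fvalues}
f(\varepsilon p^j)=\xi_\varepsilon-\sum_{m=1}^{j-1}\frac{\varepsilon}{p^m-\varepsilon}.
\end{equation}

For a polynomial $A$ there is a polynomial $B$ such that
\[
zA(z)f(z)-B(z)=\int_0^1\frac{xA(x)}{z-x}\,d_qx .
\]
The multipoint Pad\'e problem asks that this remainder vanish on $Z$. If all the
points were at infinity, these would be the orthogonality conditions of the little
$q$-Jacobi polynomials for the measure $x\,d_qx$. We shall not solve this linear
system, but study its determinant. Up to a factor $z$, its coefficients are the
$q$-Mellin transforms
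\begin{equation}\label{Gint}
G(i,z)=\int_0^1\frac{x^{i-1}}{1-x/z}\,d_qx=\sum_{m=0}^\infty\frac{q^{mi}}{1-q^m/z}.
\end{equation}
Insert
\[
\frac{x^{i-1}}{z-x}=\frac{z^{i-1}}{z-x}-\sum_{k=1}^{i-1}x^{k-1}z^{i-1-k}
\]
and use $\int_0^1x^{k-1}d_qx=1/(1-q^k)$. This gives
\[
G(i,z)=z^if(z)+\sum_{k=1}^{i-1}c_kz^{i-k},\qquad c_k=\frac{p^k}{1-p^k}.
\]

Now replace the numbers $\xi_\varepsilon$ in (\ref{fvalues}) by indeterminates
$Y=(Y_\varepsilon)_{\varepsilon\in E}$. For $z=\varepsilon p^j\in Z$ we put
\begin{equation}\label{GY}
G_Y(i,z)=z^iy_z+\sum_{k=1}^{i-1}c_kz^{i-k},\qquad
y_z=Y_\varepsilon-\sum_{m=1}^{j-1}\frac{\varepsilon}{p^m-\varepsilon},
\end{equation}
and we define
\begin{equation}\label{Dn}
D_n(Y)=\det\bigl(G_Y(i,z_r)\bigr)_{2\leq i\leq N+1,\ 1\leq r\leq N}.
\end{equation}
Thus $G_\xi=G$, and $D_n$ has total degree at most $N$ in $Y$. The rows start at
$i=2$ in order to have positivity also when $q<0$.

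\subsection{Integer polynomials}

In the rest of this section $p$ is an indeterminate, so that
$D_n\in\mathbb{Q}(p)[Y]$. We look for a factor that turns $D_n$ into a polynomial
of small degree in $p$. The power of $p$ that can be removed has exponent
\[
w_n=\lceil n^3/9\rceil\quad(t=1),\qquad w_n=\lceil n^3/2\rceil\quad(t=2).
\]
To describe the cyclotomic factors, put for $\ell\geq1$
\[
e'_\ell=(N+1-\ell)_++(n-\ell)_++
\begin{cases}(n-\ell/2)_+,&\text{if $t=2$ and $\ell$ is even},\\ 0,&\text{otherwise},\end{cases}
\]
\[
e''_\ell=N-\sum_{k\geq1}(N-2kL)_+,\qquad
L=\begin{cases}2\ell,&\text{if $t=2$ and $\ell$ is odd},\\ \ell,&\text{otherwise},\end{cases}
\]
and let $e_\ell=\min(e'_\ell,e''_\ell)$. Then $e_\ell=0$ for $\ell>N$. For small
$\ell$ the exponent $e_\ell$ is negative. Finally, let
\[
\sigma_n=\sum_{r=1}^N(r+1)\lceil r/t\rceil,\qquad
d_n=\sigma_n-w_n+\sum_{\ell=1}^N\varphi(\ell)e_\ell .
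\]

\begin{lemma}\label{integer}
The function
\begin{equation}\label{Pn}
P_n(p,Y)=p^{-w_n}\prod_{\ell=1}^N\Phi_\ell(p)^{e_\ell}\cdot D_n(Y)
\end{equation}
belongs to $\mathbb{Z}[p,Y]$, and its degree in $p$ is at most $d_n$.
\end{lemma}

\begin{remark}
\rm The power $p^{w_n}$ is not visible in the entries (\ref{GY}). If $z$ has level
$j$, then $G_Y(i,z)$ contains the term $c_{i-1}z$ of order $i+j-1$ at $p=0$. An
estimate entry by entry therefore gives only an exponent $\mathcal{O}(n^2)$. The
rest comes from cancellation, as it does for the linear forms in \cite{sva}.
\end{remark}

\subsection{Proof of Lemma~\ref{integer}}

We examine $D_n$ at infinity, at the roots of unity and at $p=0$.

\medskip\noindent\textit{The degree.}
The rational functions $y_z$ and $c_k$ have degree at most $0$ in $p$. So
$G_Y(i,z)$ has degree at most $ij$ when $z$ has level $j$. By the rearrangement
inequality, $D_n$ has degree at most $\sigma_n$. Hence $P_n$ has degree at most
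$d_n$.

\medskip\noindent\textit{The roots of unity.}
Let $\omega$ be a primitive $\ell$th root of unity, and put $h=p-\omega$ and
$\mathcal{A}=\mathbb{C}[Y][[h]]$. We show that $D_n$ has order at least $-e_\ell$
at $p=\omega$. The functions $y_z$ and $c_k$ have at most simple poles there.

A pole of some $c_k$ can occur in row $i$ only if $i>\ell$. The function $y_z$ with
$z=p^j$ can have a pole only if $j>\ell$. With $z=-p^j$ it can have a pole only if
$\ell$ is even and $j>\ell/2$. These rows and columns number $e'_\ell$ in total.
After multiplying each of them by $h$, all entries lie in $\mathcal{A}$. So the
order of $D_n$ is at least $-e'_\ell$.

For the second bound we multiply every entry by $h$. By (\ref{GY}), each row then
becomes an $\mathcal{A}$-linear combination of the vectors
\[
(hy_z\,z^k)_{z\in Z}\qquad\text{and}\qquad(z^k)_{z\in Z},\qquad 1\leq k\leq N+1 .
\]
Use multilinearity in the rows, and then a Laplace expansion which separates the
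two kinds of vectors. Since $hy_z\in\mathcal{A}$, we find that $h^ND_n$ is an
$\mathcal{A}$-linear combination of products
\begin{equation}\label{twovdm}
\det(z^k)_{k\in K_1,\,z\in Z_1}\cdot\det(z^k)_{k\in K_2,\,z\in Z_2},
\end{equation}
where $Z$ is the disjoint union of $Z_1$ and $Z_2$. This product is divisible by
$\Delta(Z_1)\Delta(Z_2)$.

Group the elements of $Z$ into classes according to their value at $p=\omega$.
These values are $L$th roots of unity, so there are at most $L$ classes. Two
elements of the same class that lie in the same set $Z_1$ or $Z_2$ contribute a
factor $h$. Hence a class of $\nu\geq1$ elements, split as $\nu=\nu_1+\nu_2$,
contributes at least
\[
\binom{\nu_1}2+\binom{\nu_2}2\geq\left\lfloor\frac{(\nu-1)^2}4\right\rfloor
=\sum_{k\geq1}(\nu-2k)_+
\]
such factors. For each $k$, the sum of $(\nu-2k)_+$ over the classes is at least
$(N-2kL)_+$. So (\ref{twovdm}) has order at least $\sum_{k\geq1}(N-2kL)_+$, and the
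order of $D_n$ is at least $-e''_\ell$.

\medskip\noindent\textit{The point $p=0$.}
We work in $\mathbb{Q}[Y][[p]]$, which contains all $y_z$. We have
$c_k=\sum_{m\geq1}p^{mk}$, and
\[
\sum_{k=1}^{i-1}p^{mk}z^{i-k}=
\begin{cases}
\displaystyle z^i\frac{p^m}{z-p^m}+p^{mi}\frac z{p^m-z},&\text{if }p^m\neq z,\\[10pt]
(i-1)z^i,&\text{if }p^m=z.
\end{cases}
\]
Both fractions belong to $\mathbb{Q}[[p]]$, and the order of the first one tends to
infinity with $m$. Summing over $m$ gives the partial fraction expansion
\begin{equation}\label{partial}
G_Y(i,z)=\alpha_z(i)z^i+\sum_{m=1}^\infty p^{mi}K(m,z),
\end{equation}
where $\alpha_z(i)\in\mathbb{Q}[Y][[p]]$ and
\[
K(m,z)=\frac z{p^m-z}\quad\text{if }p^m\neq z,\qquad K(m,z)=0\quad\text{if }p^m=z.
\]
Split each column according to (\ref{partial}) and apply the Cauchy-Binet formula.
Then $D_n$ becomes a sum, convergent as a formal power series, of terms
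\begin{equation}\label{term}
\pm\det M\cdot\det\bigl(K(m,z)\bigr)_{m\in S,\,z\in Z_2}.
\end{equation}
Here $Z$ is the disjoint union of $Z_1$ and $Z_2$, and $S$ is a set of $|Z_2|$
positive integers. The matrix $M$ has the columns $(\alpha_z(i)z^i)_i$ for
$z\in Z_1$ and $(p^{mi})_i$ for $m\in S$.

Give these columns of $M$ the level of $z$ and the level $m$, respectively. Let
$F_k$ be the number of columns of level at least $k$. No level occurs more than
$t+1$ times, so
\begin{equation}\label{Fk}
F_k\geq N-(t+1)(k-1).
\end{equation}
Let $j_1\geq\cdots\geq j_N$ be the levels of the columns. An entry in row $i$ and
in a column of level $j$ has order at least $ij$. By the rearrangement inequality,
\begin{equation}\label{ordM}
\operatorname{ord}\det M\geq\sum_{r=1}^Nrj_r=\sum_{k\geq1}\frac{F_k(F_k+1)}2 .
\end{equation}

Next, let $A_k$ be the number of $m\in S$ with $m\geq k$, let $B_k$ be the number
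of $z\in Z_2$ of level at least $k$, and put $g_k=A_k-B_k$. We claim that
\begin{equation}\label{ordK}
\operatorname{ord}\det\bigl(K(m,z)\bigr)_{m\in S,\,z\in Z_2}\geq\sum_{k\geq1}\frac{g_k(g_k-1)}2 .
\end{equation}
To prove this, take a new indeterminate $u$ and put $K_u(m,z)=z/(up^m-z)$ for all
$m$ and $z$. By (\ref{cauchy}),
\[
\det\bigl(K_u(m,z)\bigr)_{m\in S,\,z\in Z_2}
=\pm\frac{\Delta\bigl((up^m)_{m\in S}\bigr)\,\Delta(Z_2)\prod_{z\in Z_2}z}
{\prod_{m\in S,\,z\in Z_2}(up^m-z)}.
\]
In $\mathbb{Q}(u)[[p]]$, the order of each difference in this formula is the
smaller of the two levels involved. The order of the determinant is therefore
\[
\sum_{k\geq1}\left[\binom{A_k}2+\binom{B_k}2+B_k-A_kB_k\right]
=\sum_{k\geq1}\frac{g_k(g_k-1)}2 .
\]
The entries with $z=p^m$ are equal to $1/(u-1)$, and no two of them share a row or
a column. Let $K'_u$ be the matrix in which they are replaced by $0$. Expanding
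with respect to these entries, we see that $\det K'_u$ is a $\mathbb{Q}(u)$-linear
combination of minors of $K_u$. In each of these minors some pairs consisting of a
row $m$ and the column $p^m$ have been deleted. Such a deletion does not change any
$g_k$, so $\det K'_u$ satisfies the bound in (\ref{ordK}). Finally, the entries of
$K'_u$ are power series in $p$ with coefficients in
$\mathbb{Q}[u,u^{-1},(u+1)^{-1}]$. We may therefore set $u=1$, which proves
(\ref{ordK}).

For $1\leq k\leq n$, the set $Z$ has $U_k=t(n-k+1)$ elements of level at least $k$,
so that $g_k=F_k-U_k$. The terms with $k>n$ in (\ref{ordM}) and (\ref{ordK}) are
nonnegative. For $k\leq n$ we have
\[
\frac{F_k(F_k+1)}2+\frac{g_k(g_k-1)}2
=\left(F_k-\frac{U_k}2\right)^2+\frac{U_k^2}4+\frac{U_k}2 .
\]
By (\ref{Fk}), $2F_k-U_k\geq tn-(t+2)(k-1)$. So every term (\ref{term}) has order
at least
\begin{align*}
\frac14\sum_{k=0}^{n-1}\Bigl[t^2(n-k)^2+\bigl(tn-(t+2)k\bigr)_+^2\Bigr]
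&\geq\frac14\int_0^n\Bigl[t^2(n-x)^2+\bigl(tn-(t+2)x\bigr)_+^2\Bigr]dx\\
&=\left(\frac{t^2}{12}+\frac{t^3}{12(t+2)}\right)n^3 ,
\end{align*}
because the integrand is decreasing. This equals $n^3/9$ for $t=1$ and $n^3/2$ for
$t=2$. Hence $D_n$ has order at least $w_n$ at $p=0$.

\medskip\noindent\textit{Conclusion.}
By (\ref{GY}), the function $P_n$ is an element of $\mathbb{Z}[p,Y]$ divided by a
product of cyclotomic polynomials and a power of $p$. We have shown that it has no
pole at $0$ or at any root of unity. The denominator is monic, so it divides the
numerator in $\mathbb{Z}[p,Y]$. \qed

\section{Irrationality of $\zeta_q(1)$}

From now on $p=a/b$ is again a fixed rational number. By Lemma \ref{integer},
\begin{equation}\label{Rn}
R_n(Y)=b^{d_n}P_n(a/b,Y)
\end{equation}
has integer coefficients and total degree at most $N$.

\subsection{Estimate for the determinant}

We need to know that $D_n(\xi)$ is small and not zero. For the measure of
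irrationality we also need a bound for its minors. For $s\geq0$ put
\[
\tau(s)=\sum_{r=1}^s\Bigl[(r-1)(2s+2-2r)+\lceil r/t\rceil(s-r)\Bigr].
\]
Then
\begin{equation}\label{tau}
\tau(s)=\left(\frac13+\frac1{6t}\right)s^3+\mathcal{O}(s^2),
\qquad\text{and}\qquad\tau(s)=\frac{s^3-s}2\quad\text{if }t=1 .
\end{equation}

\begin{lemma}\label{size}
Let $\Gamma=2\kappa^{-5}$. Every $s\times s$ minor of the matrix
$\bigl(G(i,z)\bigr)_{2\leq i\leq N+1,\,z\in Z}$ has absolute value at most
$\Gamma^ss!\,|q|^{\tau(s)}$. Moreover,
\[
|D_n(\xi)|\geq\Gamma^{-N}|q|^{\tau(N)}>0 .
\]
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. Take a set $I$ of $s\geq1$ rows, and $s$ columns
$z'_1,\ldots,z'_s$ of nondecreasing level. Put $y_r=1/z'_r$. By (\ref{Gint}), the
Cauchy-Binet formula and (\ref{cauchy}), the minor equals
\begin{equation}\label{binet}
\Delta(y)\sum_{0\leq m_1<\cdots<m_s}\det(x_r^i)_{i\in I,\,1\leq r\leq s}\,
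\frac{\Delta(x)}{\prod_{r,r'}(1-x_ry_{r'})},\qquad x_r=q^{m_r}.
\end{equation}
Let $j_r\geq\lceil r/t\rceil$ be the level of $z'_r$. In each factor of $\Delta(x)$
and $\Delta(y)$ we take out the term of larger absolute value. Then (\ref{kappa})
gives
\begin{gather*}
\kappa^s\leq\frac{|\Delta(x)|}{|q|^{\sum m_r(s-r)}}\leq\kappa^{-s},\qquad
\kappa^{2s}\leq\frac{|\Delta(y)|}{|q|^{\sum j_r(s-r)}}\leq(2\kappa^{-2})^s,\\
\kappa^s\leq\prod_{r,r'}(1-x_ry_{r'})\leq\kappa^{-s}.
\end{gather*}
The factor $2$ accounts for two points of the same level. Since all $i\in I$ are at
least $2$, the rearrangement inequality gives
\[
|\det(x_r^i)|\leq s!\,|q|^{\sum m_r(s+2-r)} .
\]
Write $m_r=r-1+k_r$ and sum over all $k_r\geq0$. This produces the power
$|q|^{\tau(s)}$ and a factor $\prod_{k=1}^s(1-|q|^{2k})^{-1}\leq\kappa^{-1}$. The
upper bound follows.

For the whole determinant we have $\det(x_r^i)=\Delta(x)\prod_rx_r^2$. So
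(\ref{binet}) becomes an $N$-fold $q$-integral:
\[
D_n(\xi)=\frac{\Delta(1/z_1,\ldots,1/z_N)}{N!}\int_0^1\!\cdots\!\int_0^1
\frac{\Delta(x)^2}{\prod_{r=1}^N\prod_{z\in Z}(1-x_r/z)}\,\prod_{r=1}^Nx_r\,d_qx_r .
\]
The measure is positive and the integrand is nonnegative. Thus all terms of
(\ref{binet}) have the same sign. By the estimates above, the term with $m_r=r-1$
alone has absolute value at least $\kappa^{5N}|q|^{\tau(N)}$.
\end{proof}

\subsection{Asymptotic behaviour}

We first compute $\gamma_t=\lim_{n\to\infty}n^{-3}\sum_\ell\varphi(\ell)e_\ell$.
Replacing $N+1$ by $N$ in $e'_\ell$ changes the sum by $\mathcal{O}(n^2)$. After
this change $e_\ell=n\psi(\ell/n)$, where $\psi$ is one of the three functions
below. Lemma \ref{totient} applies to each of their terms, and its uniform bound
justifies the summation over $k$.

Let $t=1$. The minimum is $e'_\ell$ for $x=\ell/n\geq1/2$ and $e''_\ell$ for
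$x\leq1/2$. Hence
\[
\psi(x)=2(1-x)_+-(1-2x)_+-\sum_{k\geq1}(1-2kx)_+ ,
\]
and
\[
\gamma_1=\frac1{\pi^2}\left(2-\frac14-\frac{\pi^2}{24}\right)=\frac7{4\pi^2}-\frac1{24}.
\]

Let $t=2$. For odd $\ell$ the change of minimum is again at $x=1/2$, and
\[
\psi(x)=(2-x)_++(1-x)_+-(1-2x)_+-\sum_{k\geq1}(2-4kx)_+ .
\]
For even $\ell$ and $1/2\leq x\leq1$ we compare $e'_\ell/n=4-5x/2$ with
$e''_\ell/n=2x$. The change of minimum is at $x=8/9$, and
\[
\psi(x)=\frac32(2-x)_++(1-x)_+-\left(4-\frac{9x}2\right)_+-\sum_{k\geq2}(2-2kx)_+ .
\]
Therefore
\begin{align*}
\gamma_2&=\frac2{3\pi^2}\left(8+1-\frac14-\frac{\pi^2}{12}\right)
+\frac1{3\pi^2}\left(12+1-\frac{256}{81}-\frac{\pi^2}3+2\right)\\
&=\frac{4753}{486\pi^2}-\frac16 .
\end{align*}

We have $\sigma_n=t^2n^3/3+\mathcal{O}(n^2)$. Consequently $d_n/n^3$ tends to a
limit $C_t$, where
\[
C_1=\frac13-\frac19+\gamma_1=\frac{13}{72}+\frac7{4\pi^2},\qquad
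C_2=\frac43-\frac12+\gamma_2=\frac23+\frac{4753}{486\pi^2}.
\]
By (\ref{tau}), $(\sigma_n+\tau(N))/n^3$ tends to a limit $T_t$, where
\[
T_1=\frac13+\frac12=\frac56,\qquad T_2=\frac43+\frac{10}3=\frac{14}3 .
\]
The constants in the two theorems are precisely $\theta_t=1-C_t/T_t$.

Since $|e_\ell|\leq N+N^2/\ell$, we have
$\sum_\ell|e_\ell|=\mathcal{O}(n^2\log n)$. So (\ref{cyclo}), (\ref{Pn}),
(\ref{Rn}) and Lemma \ref{size} give $R_n(\xi)\neq0$ and
\begin{align*}
|R_n(\xi)|&=b^{d_n}|p|^{d_n-\sigma_n}|D_n(\xi)|\exp\bigl(\mathcal{O}(n^2\log n)\bigr)\\
&=|a|^{d_n}|p|^{-\sigma_n-\tau(N)}\exp\bigl(\mathcal{O}(n^2\log n)\bigr).
\end{align*}
With $\log|p|=(1-\eta)\log|a|$ we arrive at
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\log|R_n(\xi)|}{n^3}=-T_t(\theta_t-\eta)\log|a| .
\end{equation}
If $\eta<\theta_t$, then Lemma \ref{irr} shows that $\xi\notin\mathbb{Q}^t$. In view
of (\ref{xi}), this proves the irrationality in Theorem \ref{theo1} and the whole of
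Theorem \ref{theo2}.

\begin{remark}
\rm For $t=1$ and $p=\pm3/2$ the limit (\ref{limit}) is positive, so these
polynomials do not prove the irrationality of $\zeta_q(1)$ itself. Chowla's
conjecture is left open for individual bases with $\eta>\theta_1$.
\end{remark}

\subsection{The measure of irrationality}

Let $t=1$ and $\eta<\theta_1$, so that $N=n$ and $\xi=\zeta_q(1)$. By (\ref{limit}),
Lemma \ref{irr} applies with
\[
c=\frac56(\theta_1-\eta)\log|a| .
\]
It remains to compare $R_n(y)$ with $R_n(\xi)$ for real $y$ close to $\xi$. By
(\ref{GY}),
\[
G_y(i,p^j)=G(i,p^j)+(y-\xi)p^{ij}.
\]
Hence $D_n(y)-D_n(\xi)$ is a sum of at most $4^n$ terms. Up to sign, each term is
the product of $(y-\xi)^r$ for some $1\leq r\leq n$, an $r\times r$ minor of
$(p^{ij})$, and the complementary minor of $(G(i,p^j))$.

The first minor is at most $n!\,|p|^{rn(n+1)}$ in absolute value. By Lemma
\ref{size}, the second is at most $\Gamma^nn!\,|q|^{\tau(n-r)}$. From (\ref{tau}) we
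get $\tau(n)-\tau(n-r)\leq3rn^2/2$. Together with the lower bound in Lemma
\ref{size}, this yields
\[
\left|\frac{R_n(y)}{R_n(\xi)}-1\right|=\left|\frac{D_n(y)}{D_n(\xi)}-1\right|
\leq(4\Gamma^2)^n\,n!^2\max_{1\leq r\leq n}\left(|y-\xi|\,|p|^{5n^2/2+n}\right)^r .
\]
Put $\lambda=\frac52\log|p|$ and fix $\delta>0$. If
$|y-\xi|\leq\exp(-(\lambda+\delta)n^2)$, then the right-hand side is at most
$\exp(-\delta n^2+\mathcal{O}(n\log n))$. This is less than $1/2$ for large $n$. So
Lemma \ref{irrmeasure} applies, and
\[
\mu\left(\zeta_q(1)\right)\leq\frac\lambda c=\frac{3(1-\eta)}{\theta_1-\eta}.
\]
The proof of Theorem \ref{theo1} is complete.

\end{document}
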